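\documentclass[letterpaper,11pt]{amsart}

\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem}
\newtheorem{lem}{Lemma}

\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\val}{val}

\begin{document}

\title{A short proof of the superrigidity of index one hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of de Fernex's theorem that smooth hypersurfaces of degree
$N \ge 4$ in $\PP^N$ are birationally superrigid. One elementary count replaces
both the monomial degenerations and the generic projections of earlier proofs.
\end{abstract}

\maketitle

The theorem below goes back to Iskovskikh and Manin \cite{IM71} when $N = 4$.
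The general case is due to de Fernex \cite{dF13,dF16}, whose argument covers
$N \ge 7$ and relies on \cite{dFEM03} for smaller $N$. Zhuang \cite{Zhu20}
simplified the last step, and accounts of the resulting proof are given in
\cite{Kol19} and \cite[Section~3]{dF21}. For $N \ge 6$, that proof bounds the
colength of a multiplier ideal by degenerating it to a monomial ideal, using the
semicontinuity of log canonical thresholds and their description by Newton
polyhedra. The bound is too weak when $N = 5$, and this case takes a second
argument, based on the theorem of \cite{dFEM03} on log canonical thresholds under
generic projection.

The proof in this note needs neither degenerations nor projections, and quotes no
case of the theorem. Its plan is that of \cite{dF16}: double the boundary, apply
Nadel's vanishing theorem to quadrics, and bound a ratio $\lambda$ from both
sides. The new step is the proof of Lemma~\ref{l:lower}. We choose local
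coordinates $x_1,\dots,x_n$ on which a given valuation is as large as possible,
and bound the colength using only the monomials $x_1^i$ and $x_1^ix_j$.

We work over $\C$. A \emph{pair} $(V,Z)$ consists of a smooth variety and a formal
sum $Z = \sum c_iZ_i$ of proper closed subschemes with real coefficients
$c_i \ge 0$. For a prime divisor $E$ over $V$, we write $a_E(V)$ for its log
discrepancy and set $a_E(V,Z) := a_E(V) - \sum c_i\val_E(Z_i)$. The pair is
\emph{log canonical} at a point $Q$ if $a_E(V,Z) \ge 0$ whenever the center of $E$
contains $Q$; this is an open condition on $Q$. The multiplicity of a scheme $W$
at $Q$ is denoted by $e_Q(W)$. We use the following standard results, all of which
also enter the proofs just mentioned.

\begin{enumerate}
\item[(A)] \emph{Noether--Fano inequality} \cite{IM71}, \cite[Theorem~4.2]{Cor95}.
Let $X$ be a smooth Fano variety whose Picard group is generated by $K_X$. If $X$
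is not birationally superrigid, then there are an integer $r > 0$, divisors
$D,D' \in |-rK_X|$ with no common component, and an exceptional divisor $F$ over
$X$ such that $a_F(X,\frac1r(D \cap D')) < 1$.

\item[(B)] \emph{Pukhlikov's bound} \cite[Proposition~5]{Puk02},
\cite[Proposition~2.1]{Suz17}.
Let $X \subset \PP^N$ be a smooth hypersurface and $W \subset X$ a complete
intersection of $k$ members of $|\cO_X(r)|$. Then every closed subvariety of $X$
of dimension at least $k$ contains a point $Q$ with $e_Q(W) \le r^k$.

\item[(C)] \emph{Non-canonical centers} \cite[6.18]{KSC04}.
If $D$ is an effective divisor on a smooth variety $V$ and $F$ is an exceptional
divisor over $V$ with $a_F(V,\frac1rD) < 1$, then $e_Q(D) > r$ at every point $Q$
of the center of $F$.

\item[(D)] \emph{Corti's inequality} \cite[Theorem~3.1]{Cor00},
\cite[Theorem~0.1]{dFEM04}.
If $W$ is a zero-dimensional complete intersection on a smooth surface $S$, of
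length $e > 0$ at a point $Q$, then $(S,\frac{2}{\sqrt e}W)$ is log canonical
at $Q$.

\item[(E)] \emph{Inversion of adjunction} \cite[Theorem~5.50]{KM98}.
Let $(V,Z)$ be a pair and $H \subset V$ a smooth prime divisor contained in no
$Z_i$. If $(H,Z|_H)$ is log canonical at a point $Q \in H$, then so is $(V,Z+H)$.
(The reference treats $\mathbb{Q}$-divisors. As usual, one reduces to this case by
approximating the $c_i$ from below and taking general elements of the ideals of
the $Z_i$.)

\item[(F)] \emph{Nadel's vanishing theorem} \cite[Section~9.4]{Laz04}.
Let $V \subset \PP^N$ be a smooth projective variety, $W \subsetneq V$ a subscheme
defined by forms of degree $r$, and $t > 0$ a rational number. Then
$H^1(V,\omega_V(m) \otimes \cJ(V,tW)) = 0$ for every integer $m > tr$. Here
$\cJ(V,tW)$ is the multiplier ideal, whose stalk at $Q$ consists of the functions
$h$ such that $\val_E(h) > -a_E(V,tW)$ for all $E$ whose center contains $Q$.
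\end{enumerate}

\begin{thmA}[de Fernex]
Let $X \subset \PP^N$ be a smooth complex hypersurface of degree $N \ge 4$. Then
$X$ is birationally superrigid; that is, every birational map from $X$ to a Mori
fiber space is an isomorphism.
\end{thmA}

\begin{proof}
Assume the contrary. By adjunction and the Lefschetz theorem,
$\omega_X \cong \cO_X(-1)$ generates the Picard group. Take $r$, $D$, $D'$, $F$ as
in (A), and put $W := D \cap D'$. Since $\val_F(D) \ge \val_F(W)$, we see from (C)
that $D$ has multiplicity greater than $r$ at every point of the center of $F$.
By (B) with $k = 1$, this center is a closed point $P$.

Cut $X$ with a general hyperplane through $P$. This gives a smooth hypersurface
$Y \subset \PP^{N-1}$ with trivial canonical bundle, on which $B := W \cap Y$ is a
complete intersection of two members of $|\cO_Y(r)|$. Since $\val_F(Y) \ge 1$, we
have $a_F(X,\frac1rW + Y) < 0$, so $(Y,\frac1rB)$ is not log canonical at $P$
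by (E). Fix any prime divisor $E$ over $Y$ whose center contains $P$ and such that
\begin{equation}
\label{eq:c}
c := \frac{a_E(Y)}{\val_E(B)} < \frac1r.
\end{equation}

We will apply Corti's inequality twice, in the following form.

\begin{lem}
\label{l:surface}
Let $V$ be a smooth projective variety of dimension $n \ge 2$, let $Z \subset V$
be a complete intersection of two divisors, and let $Q \in Z$ be a point with
$e_Q(Z) \le e$. Then $(V,\frac{2}{\sqrt e}Z + (n-2)Q)$ is log canonical at $Q$.
\end{lem}

\begin{proof}
General hyperplane sections $H_1,\dots,H_{n-2}$ through $Q$ are smooth and meet
transversally along a surface $S$. As $Z$ is Cohen--Macaulay, the zero-dimensional
scheme $Z|_S$ has length $e_Q(Z)$ at $Q$. Hence $(S,\frac{2}{\sqrt e}Z|_S)$ is log
canonical at $Q$ by (D), and $n-2$ applications of (E) show that the same is true
of $(V,\frac{2}{\sqrt e}Z + \sum H_i)$. The lemma follows because each $H_i$
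contains $Q$.
\end{proof}

\begin{lem}
\label{l:finite}
The pair $(Y,\frac2rB)$ is log canonical outside a finite set.
\end{lem}

\begin{proof}
Let $\Gamma \subset W$ be the closed set where $(X,\frac2rW)$ is not log
canonical. By Lemma~\ref{l:surface}, we have $e_Q(W) > r^2$ for all
$Q \in \Gamma$, so (B) with $k = 2$ gives $\dim\Gamma \le 1$. Now $Y$ is a general
member of a linear system whose only base point is $P$. Therefore $\Gamma \cap Y$
is finite, and Bertini's theorem, applied on a log resolution of $(X,W)$, shows
that $(Y,\frac2rB)$ is log canonical outside $(\Gamma \cap Y) \cup \{P\}$.
\end{proof}

By \eqref{eq:c}, the center of $E$ lies in this finite set, so it equals $P$. Write
\[
v := \val_E, \qquad a := a_E(Y), \qquad \mu := \val_E(P), \qquad
\lambda := \frac{\mu}{a}.
\]
We bound $\lambda$ from above using the degree of $B$, and from below using the
number of quadrics on $Y$.

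\begin{lem}
\label{l:upper}
We have $N \ge 5$ and $\lambda < \dfrac{1}{N + 2\sqrt N}$.
\end{lem}

\begin{proof}
Since $e_P(B) \le \deg B = Nr^2$ and $\dim Y = N-2$, Lemma~\ref{l:surface} and
\eqref{eq:c} give
\[
a - (N-4)\mu \ge \frac{2\,v(B)}{r\sqrt N} > \frac{2a}{\sqrt N}.
\]
Dividing by $a$, we obtain
\[
(N-4)\lambda < 1 - \frac{2}{\sqrt N} = \frac{N-4}{N + 2\sqrt N}.
\]
The inequality is strict, so $N \ne 4$, and we may divide by $N-4$.
\end{proof}

\begin{lem}
\label{l:lower}
We have $\lambda > \dfrac{1}{N+2}$.
\end{lem}

\begin{proof}
Let $\cJ := \cJ(Y,2cB)$. As $2c < 2/r$, Lemma~\ref{l:finite} shows that
$\cO_Y/\cJ$ has finite support, and (F) gives $H^1(Y,\cJ(2)) = 0$. Thus
$H^0(Y,\cO_Y(2))$ maps onto $H^0(Y,(\cO_Y/\cJ)(2))$, and
\begin{equation}
\label{eq:length}
\ell := \dim_\C \cO_{Y,P}/\cJ_P \le h^0(Y,\cO_Y(2)) = \binom{N+1}{2}.
\end{equation}
Moreover, $a_E(Y,2cB) = -a$ by the definition of $c$, so
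\begin{equation}
\label{eq:value}
v(h) > a \quad\text{for all } h \in \cJ_P.
\end{equation}

Put $n := N-2$. Every regular system of parameters $x_1,\dots,x_n$ of $\cO_{Y,P}$
satisfies
\begin{equation}
\label{eq:sum}
v(x_1) + \dots + v(x_n) \le a,
\end{equation}
because the form $\frac{dx_1}{x_1} \wedge \dots \wedge \frac{dx_n}{x_n}$ has at
most a simple pole along $E$. The left-hand side is an integer, so we can choose a
system that maximizes it. We order the system so that $v(x_1) = \mu$, and set
$y_1 := 1$ and $y_j := x_j$ for $2 \le j \le n$.

We claim that the monomials
\[
x_1^iy_j \qquad\text{with}\quad i \ge 0, \quad 1 \le j \le n, \quad
v(x_1^iy_j) \le a
\]
are linearly independent modulo $\cJ_P$. Let $h$ be a nontrivial $\C$-linear
combination of them, and let $(i,j)$ be the lexicographically smallest pair such
that $x_1^iy_j$ occurs in $h$. Then $h = x_1^iu$, where
\[
u \equiv \alpha_jy_j + \dots + \alpha_ny_n \pmod{x_1},
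\qquad \alpha_k \in \C, \quad \alpha_j \ne 0.
\]
If $j = 1$, then $u$ is a unit and $v(u) = 0 = v(y_1)$. If $j \ge 2$, then
replacing $x_j$ by $u$ gives another regular system of parameters, and
$v(u) \le v(y_j)$ by maximality. In both cases $v(h) \le v(x_1^iy_j) \le a$, so
$h \notin \cJ_P$ by \eqref{eq:value}. This proves the claim.

For each $j$, the number of exponents $i$ allowed in the claim is
$\lfloor (a - v(y_j))/\mu \rfloor + 1$. Since $\sum_j v(y_j) \le a - \mu$ by
\eqref{eq:sum}, we find
\[
\ell > \sum_{j=1}^n \frac{a - v(y_j)}{\mu} \ge \frac{na - (a-\mu)}{\mu}
= \frac{N-3}{\lambda} + 1.
\]
Together with \eqref{eq:length} and the inequality $N \ge 5$, this yields
\[
\frac{N-3}{\lambda} < \binom{N+1}{2} - 1 = \frac{(N-1)(N+2)}{2} \le (N-3)(N+2),
\]
which is the desired bound.
\end{proof}

Since $2\sqrt N > 2$, Lemmas~\ref{l:upper} and~\ref{l:lower} contradict each
other, and the theorem is proved.
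\end{proof}

We end with two remarks on how these lemmas relate to the earlier proofs.

\begin{rmk}
Lemmas~\ref{l:surface}--\ref{l:upper} adapt arguments from \cite{dF16}, and for
$N = 4$ Lemma~\ref{l:upper} is Corti's proof \cite{Cor00} of the
Iskovskikh--Manin theorem. The estimate \eqref{eq:length} also comes from
\cite{dF16}, where it is compared with a count of polynomials in two general
coordinates. That count requires a specially constructed divisor, whose center on
the blow-up of $P$ has positive dimension. The construction uses up a hyperplane
section, and the coefficient $N-4$ in the proof of Lemma~\ref{l:upper} becomes
$N-5$. By adapting the coordinates to the valuation, in the spirit of maximal
contact for plane curves, we can work with any divisor satisfying \eqref{eq:c} and
avoid this loss.
\end{rmk}

\begin{rmk}
The idea of bounding $\ell$ from \eqref{eq:value} alone, for an arbitrary $E$, is
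Zhuang's \cite{Zhu20}. In Koll\'ar's version \cite{Kol19}, monomial degeneration
gives $\ell \ge \frac12 3^{N-2}$. Koll\'ar notes that for $N = 5$ this can be
improved to $\ell \ge 15$, which still does not contradict \eqref{eq:length}. The
count in Lemma~\ref{l:lower} gives no exponential bound, but it grows with
$1/\lambda$, which is large by Lemma~\ref{l:upper}. For $N = 5$ it gives
$\ell \ge 20$.
\end{rmk}

\end{document}
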